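\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\title{Fixed-Domain Curve Counts in Projective Space}
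\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the non-degenerate maps of degree $d$ from a general pointed curve of genus $g$ to $\PP^r$ that send the marked points into general linear subspaces of arbitrary dimensions. Lian solved this problem when the subspaces are points and when $r=2$. For all $r,g,d$, we express the answer through the Schur expansion of one symmetric polynomial, and we prove a \textit{Weyl-type formula} for that polynomial. We also determine exactly when the count equals the virtual count $(r+1)^g$.

The proof of the formula takes place on the variety of complete collineations. We show that incidence with a subspace of codimension $c$ is represented there by the polynomial
\[
    \sum_{j}x_1\cdots x_j\,h_{c-j}(y_1,\dots,y_{j+1}).
\]
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The \emph{Tevelev degrees} of projective space count maps from a fixed general curve that pass through as many general points as possible. They connect several subjects. In Brill--Noether theory, they extend Castelnuovo's count of linear series. In Hurwitz theory, they are degrees of natural maps between moduli spaces \cite{CPS22}, one family of which arose in the study of scattering amplitudes \cite{Tev20}. In Gromov--Witten theory, their virtual analogues are determined by small quantum cohomology \cite{BuP21}.

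The \emph{fixed-domain curve counts} are obtained when the points are replaced by linear subspaces. Let $d\geq r\geq 1$, and let $(C,p_1,\dots,p_n)$ be a general complex pointed curve of genus $g$. Let $X_1,\dots,X_n\subset\PP^r$ be general linear subspaces whose codimensions $c=(c_1,\dots,c_n)$ satisfy
\begin{equation}\label{eq:numerology}
    r\geq c_1\geq\dots\geq c_n\geq 1,\qquad c_1+\dots+c_n=(r+1)(d+1)-1-rg.
\end{equation}
Then finitely many non-degenerate maps $f\colon C\to\PP^r$ of degree $d$ have $f(p_i)\in X_i$ for all $i$. Here non-degenerate means that the image lies in no hyperplane. The problem is to find their number $\T_{g,d}(c)$.

The \emph{virtual count} of such maps is $(r+1)^g$, whatever $c$ and $d$ are. This goes back to Bertram, Daskalopoulos, and Wentworth \cite{BDW96}. The actual count can be much smaller. For $r=1$, it was found by Cela, Pandharipande, and Schmitt \cite{CPS22} and by Farkas and Lian \cite{FL23}. For point conditions in any dimension, Farkas and Lian showed that it equals $(r+1)^g$ when $d\geq rg+r$.

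The strongest results are due to Lian \cite{Lia24}. He wrote $\T_{g,d}(c)$ as an integral of certain incidence classes over a space of complete collineations. When every $X_i$ is a point, he related the integral to the class of a generic torus orbit closure in a Grassmannian, which was computed by Klyachko \cite{Kly85} and by Berget and Fink \cite{BF17}. For other conditions the relevant variety is no longer toric. Lian treated $r=2$ by a delicate degeneration, and left the general case open for $r\geq3$.

In this paper, we compute $\T_{g,d}(c)$ in all cases. Put $k=r+1$, take variables $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$, and define the \emph{incidence polynomials}
\begin{equation}\label{eq:P}
    P_{m,k}(x;y)=\sum_{j=0}^{k-1}x_1\cdots x_j\,h_{m-j}(y_1,\dots,y_{j+1}).
\end{equation}
For a power series $\Phi$ in $y$, let $\langle\Phi\rangle$ be the alternating sum of coefficients
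\[
    \langle\Phi\rangle=\sum_{\tau\in S_k}\sgn(\tau)\,[y_{\tau(1)}^{r}y_{\tau(2)}^{r-1}\cdots y_{\tau(k)}^{0}]\,\Phi .
\]
With $S_k$ permuting the variables $x$, we set
\begin{equation}\label{eq:Gamma}
    \Gamma_c(x)=\sum_{\sigma\in S_k}\sigma\left(\frac{1}{\prod_{a<b}(x_a-x_b)}\left\langle\frac{P_{c_1,k}(x;y)\cdots P_{c_n,k}(x;y)}{\prod_{a=1}^{r}(x_a+y_a-x_{a+1}-y_{a+1})}\right\rangle\right).
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that $\Gamma_c$ is a polynomial and that its Schur expansion $\Gamma_c=\sum_\lambda\Gamma_c^\lambda s_\lambda$ gives
\[
    \T_{g,d}(c)=\sum_{\lambda}\Gamma_c^\lambda\,\dim\bigl(\lambda+(g-d+r)^k\bigr),
\]
where $\dim\nu$ is the number of standard Young tableaux of shape $\nu$. We complement this formula with the following results:
\begin{enumerate}
    \item The polynomial $\Gamma_c$ is a main term, which counts semistandard tableaux, minus $r-1$ corrections. See Proposition~\ref{prop:corrections}.
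    \item The first correction is given by the coefficients of an explicit rational function in two variables. It is the only correction when all $c_i\leq2$, and when $r=3$ and at most three of the $X_i$ are points. See Theorem~\ref{thm:first}.
    \item When the Brill--Noether number is non-negative, $\T_{g,d}(c)=(r+1)^g$ if and only if $r$ explicit inequalities hold. See Theorem~\ref{thm:criterion}.
\end{enumerate}
For instance, a general curve of genus $6$ has $74$ non-degenerate maps of degree $8$ to $\PP^3$ that send six marked points to five general points and a general line.

We start from Lian's integral and keep the subspaces $X_i$ general throughout. The new step is to determine the incidence classes themselves. All of them are pushed forward from a single variety, the family of graphs of collineations, and this variety is invariant under two general linear groups. Its most degenerate fiber is a union of coordinate subspaces, whose components give the summands of \eqref{eq:P}. Equivariant localization then evaluates the integral. Degenerations of a diagonal over the wonderful compactification were studied by Brion and Polo \cite{BP00}, and ours is a version of theirs for projective space.

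Lian expects that $\Gamma_c^\lambda$ counts a natural subset of the semistandard tableaux of shape $\lambda$. Our formulas contain signs and do not identify such a subset.

\section{Preliminaries}
Our notation for symmetric polynomials is that of \cite[Chapter I]{Mac95}. Throughout,
\[
    k=r+1,\qquad N=c_1+\dots+c_n,\qquad \rho=g-k(g-d+r).
\]
The equation in \eqref{eq:numerology} then reads $N=\rho+k^2-1$. We write $t_+=\max(t,0)$ and $u_a=x_a+y_a$. The vector with $k$ entries equal to $m$ is denoted by $(m)^k$, or by $1^k$ when $m=1$. We put $\dim\nu=0$ if $\nu$ has a negative entry.

The complete homogeneous polynomial $h_m$ is zero for $m<0$. For any list of variables $Y$, comparing generating series gives
\begin{equation}\label{eq:hdiff}
    h_m(Y,z)-h_m(Y,z')=(z-z')\,h_{m-1}(Y,z,z').
\end{equation}

Let $\delta=(r,r-1,\dots,0)$ and $\Delta(x)=\prod_{a<b}(x_a-x_b)$. For any $\alpha\in\Z^k$, we set
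\[
    s_\alpha(x)=\det\bigl(x_a^{\alpha_b+\delta_b}\bigr)/\Delta(x).
\]
For a partition, this is the Schur polynomial. All partitions $\lambda$ below have at most $k$ parts.

Let $\ell+q=k$, and let $K$ be a polynomial symmetric in $x_1,\dots,x_\ell$ and in $x_{\ell+1},\dots,x_k$. We define
\[
    \partial_\ell^xK=\sum_{\sigma\in S_k/(S_\ell\times S_q)}\sigma\left(\frac{K}{\prod_{a\leq\ell<b}(x_a-x_b)}\right).
\]
This operator is linear over symmetric polynomials and lowers the degree by $\ell q$. By the Laplace expansion,
\begin{equation}\label{eq:laplace}
    \partial_\ell^x\bigl(s_\alpha(x_1,\dots,x_\ell)\,s_\beta(x_{\ell+1},\dots,x_k)\bigr)=s_{(\alpha-(q)^\ell,\,\beta)}(x).
\end{equation}
The same operator in the variables $y$ is denoted by $\partial_\ell^y$.

Projective spaces and projective bundles parametrize lines. If a torus acts on a vector space with weights $-z_1,\dots,-z_j$, then the localization formula \cite{AB84} on its projectivization gives
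\begin{equation}\label{eq:segre}
    \int c_1(\cO(1))^m=\sum_{a=1}^{j}\frac{z_a^m}{\prod_{b\neq a}(z_a-z_b)}=h_{m-j+1}(z_1,\dots,z_j).
\end{equation}

\section{Complete collineations}
Let $V$ be the space of linear forms on $\PP^r=\PP(V^*)$, and let $W$ be a second vector space of dimension $k$. Fix bases $v_1,\dots,v_k$ and $w_1,\dots,w_k$. Let $\mathbb{T}$ be the diagonal torus of $G=\GL(V)\times\GL(W)$. We denote the weight of $v_a$ by $y_a$ and the weight of $w_a$ by $-x_a$.

\subsection{Localization}
Let $\X^\circ\subset\PP\Hom(V,W)$ be the set of isomorphisms. The \emph{variety of complete collineations} $\X$ is the wonderful compactification of $\X^\circ$. We use the following standard facts; see \cite{DP83}, \cite{Vai84}, and \cite[Section 6.1]{BK05}.
\begin{enumerate}
    \item The variety $\X$ is smooth and projective. The identity of $\X^\circ$ extends to a $G$-equivariant morphism $\X\to\PP\Hom(V,W)$. The complement of $\X^\circ$ is a union of $G$-stable divisors $D_1,\dots,D_r$.
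    \item The map $(t_1,\dots,t_r)\mapsto\operatorname{diag}(1,t_1,t_1t_2,\dots,t_1\cdots t_r)$ extends to an embedding $\A^r\to\X$. For a suitable maximal unipotent subgroup $U\subset G$, the action map $U\times\A^r\to\X$ is an open embedding. In this chart, $D_a$ is given by $t_a=0$.
    \item Let $o$ be the origin of $\A^r$. The fixed points of $\mathbb{T}$ are the $(k!)^2$ translates of $o$ by pairs of permutation matrices. The tangent weights at $o$ are $x_a-x_b$ and $y_a-y_b$ for $a<b$, together with the weights $u_a-u_{a+1}$ of the coordinate axes of $\A^r$.
\end{enumerate}

We call a polynomial $F(x;y)$ \emph{admissible} if it is the restriction to $o$ of a class $\omega\in H_G^*(\X)$. The restrictions of $\omega$ to the other fixed points are obtained from $F$ by permuting $x$ and $y$ independently. The localization formula therefore says that $\int_\X\omega=I_k(F)$, where
\begin{equation}\label{eq:I}
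    I_k(F)=\sum_{\sigma,\tau\in S_k}\sigma^x\tau^y\left(\frac{F}{\Delta(x)\Delta(y)\prod_{a=1}^{k-1}(u_a-u_{a+1})}\right).
\end{equation}
In particular, $I_k(F)$ is a polynomial symmetric in $x$ and in $y$ whenever $F$ is admissible. We also allow $k=1$, when $\X$ is a point and $I_1$ is the identity.

\begin{lemma}\label{lem:hyperplane}
    The admissible polynomials form a ring. It contains $u_1,\dots,u_k$, the symmetric polynomials in $x$, and the symmetric polynomials in $y$. Moreover,
    \[
        I_k(u_1^m)=h_{m-k^2+1}(x_a+y_b:1\leq a,b\leq k).
    \]
\end{lemma}
\begin{proof}
    The symmetric polynomials come from the cohomology of a point. The weights of $\Hom(V,W)$ are $-x_a-y_b$, and $o$ maps to the line of weight $-u_1$. So the hyperplane class restricts to $u_1$, while $[D_a]$ restricts to $u_a-u_{a+1}$. The last claim is \eqref{eq:segre}, because $\X\to\PP\Hom(V,W)$ is birational.
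\end{proof}

\subsection{Incidence classes}
A covector $\xi\in W^*$ plays the role of evaluation at a marked point. If $\xi\neq0$, then a collineation $\phi\in\X^\circ$ sends the marked point to $[\xi\phi]\in\PP^r$. Let $Z\subset\X\times W^*\times\PP^r$ be the closure of
\[
    Z^\circ=\{(\phi,\xi,\eta):\phi\in\X^\circ,\ \xi\phi\text{ lies on the line }\eta\}.
\]
Since $Z^\circ$ is a line bundle over $\X^\circ\times\PP^r$, the variety $Z$ is irreducible of dimension $\dim\X+k$. It is stable under $G$. Let $\zeta$ be the equivariant first Chern class of $\cO_{\PP^r}(1)$. Pushing forward along $\PP^r$, we define
\[
    \omega_m=\int_{\PP^r}\zeta^m\,[Z]\in H_G^{2m}(\X\times W^*)=H_G^{2m}(\X).
\]

\begin{proposition}[Incidence classes]\label{prop:incidence}
    For every $m\geq0$, the restriction of $\omega_m$ to $o$ is $P_{m,k}(x;y)$.
\end{proposition}
\begin{proof}
    Over the chart $U\times\A^r$, the action of $U$ identifies $Z$ with $U\times Z'$. Here $Z'\subset\A^r\times W^*\times\PP^r$ is the closure of the part of $Z^\circ$ lying over $(\C^*)^r$. It is irreducible of dimension $r+k$. Use the coordinates $\xi_a=\xi(w_a)$ and $\eta_a=\eta(v_a)$. Over $(\C^*)^r$, the vector $(\xi_1,t_1\xi_2,t_1t_2\xi_3,\dots)$ is a multiple of $(\eta_1,\dots,\eta_k)$. Hence on $Z'$ we have
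    \begin{equation}\label{eq:binomials}
        \xi_a\eta_b=t_at_{a+1}\cdots t_{b-1}\,\xi_b\eta_a,\qquad a<b.
    \end{equation}

    At $t=0$ these equations become $\xi_a\eta_b=0$. Looking at the last non-zero coordinate of $\eta$, we see that the fiber over $o$ lies in the union of
    \[
        Z_j=\{\xi_1=\dots=\xi_j=0\}\times\{\eta_{j+2}=\dots=\eta_k=0\},\qquad 0\leq j\leq k-1.
    \]
    Each $Z_j$ has dimension $k$. So $Z$ meets $\{o\}\times W^*\times\PP^r$ properly.

    To find the multiplicities, consider the open set $\xi_{j+1}\eta_{j+1}\neq0$, which meets $Z_j$, and normalize $\eta_{j+1}=1$. There \eqref{eq:binomials} gives
    \[
        \xi_a=t_a\cdots t_j\,\xi_{j+1}\eta_a\quad(a\leq j),\qquad
        \eta_b=t_{j+1}\cdots t_{b-1}\,\xi_b/\xi_{j+1}\quad(b\geq j+2).
    \]
    These equations define a graph over the $r+k$ coordinates $t_1,\dots,t_r$, $\eta_1,\dots,\eta_j$, $\xi_{j+1},\dots,\xi_k$. The graph is irreducible and has the same dimension as $Z'$, so the two coincide on this open set. Thus $Z_j$ occurs in the fiber, and $Z'\to\A^r$ is smooth at its generic point. It follows that the restriction of $[Z]$ to $\{o\}\times W^*\times\PP^r$ is $\sum_j[Z_j]$.

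    The weights of $W^*$ are $x_1,\dots,x_k$, so the first factor of $Z_j$ has class $x_1\cdots x_j$. By \eqref{eq:segre}, the integral of $\zeta^m$ over the second factor is $h_{m-j}(y_1,\dots,y_{j+1})$. Summing over $j$ gives \eqref{eq:P}.
\end{proof}

\subsection{Relation to curve counts}
Let $H$ be a vector space of dimension $d+1$, and let $\Fr\subset\Hom(W,H)$ be the set of injective maps. The space of complete collineations from $V$ to $H$ is the bundle
\[
    \pi\colon\Coll(V,H)=\Fr\times^{\GL(W)}\X\longrightarrow\Gr(k,H).
\]
Take a subspace $\Lambda\subset V$ of dimension $m$, where $1\leq m\leq r$, and a hyperplane $M\subset H$. Let $\Inc(\Lambda,M)\subset\Coll(V,H)$ be the closure of the set of injective maps that send $\Lambda$ into $M$, and let $\gamma_m$ be its cohomology class. We write $\sigma_\lambda$ for the Schubert classes of the Grassmannian.

\begin{theorem}[Lian {\cite[Theorem 1.7]{Lia24}}]\label{thm:lian}
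    If \eqref{eq:numerology} holds, then
    \[
        \T_{g,d}(c)=\int_{\Coll(V,H)}\pi^*(\sigma_{1^r}^{\,g})\,\gamma_{c_1}\cdots\gamma_{c_n}.
    \]
\end{theorem}

Our classes $\omega_m$ are equivariant lifts of the classes in this theorem.

\begin{lemma}\label{lem:lift}
    For $1\leq m\leq r$, the natural map $H_G^*(\X)\to H_{\GL(W)}^*(\X)\to H^*(\Coll(V,H))$ sends $\omega_m$ to $\gamma_m$.
\end{lemma}
\begin{proof}
    The projection $Z\to\PP^r$ is $\GL(V)$-equivariant. So it is a locally trivial fibration, and $Z^\circ$ is dense in each fiber. Therefore the preimage of $\PP(\Lambda^\perp)$ in $Z$ is reduced and is the closure of the preimage in $Z^\circ$. It represents $\zeta^m[Z]$ in $\GL(W)$-equivariant cohomology. As $\eta$ is determined by $\phi\in\X^\circ$ and $\xi\neq0$, this preimage maps birationally onto
    \[
        Y=\overline{\{(\phi,\xi)\in\X^\circ\times W^*:\xi\phi(\Lambda)=0\}}.
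    \]
    Hence $\omega_m$ maps to $[Y]\in H^*_{\GL(W)}(\X\times W^*)$.

    Write $M=\ker\mu$. The map $\Fr\times\X\to\X\times W^*$ given by $(A,\phi)\mapsto(\phi,\mu A)$ is equivariant. It is smooth, because $A\mapsto\mu A$ is the restriction of a linear surjection to an open set. Smooth pullback preserves reducedness and commutes with closure. So the preimage of $Y$ is the variety lying over $\Inc(\Lambda,M)$.
\end{proof}

\section{Curve counts}
We now evaluate the integral of Theorem~\ref{thm:lian}. In this section,
\[
    F=P_{c_1,k}\cdots P_{c_n,k}.
\]

\subsection{The Weyl-type formula}

\begin{theorem}[Weyl-type formula]\label{thm:main}
    Assume \eqref{eq:numerology}. The function $\Gamma_c(x)$ of \eqref{eq:Gamma} equals $I_k(F)|_{y=0}$. It is a homogeneous symmetric polynomial of degree $\rho$, and it represents $\pi_*(\gamma_{c_1}\cdots\gamma_{c_n})$. If $\Gamma_c=\sum_\lambda\Gamma_c^\lambda s_\lambda$, then
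    \[
        \T_{g,d}(c)=\sum_{|\lambda|=\rho}\Gamma_c^\lambda\,\dim\bigl(\lambda+(g-d+r)^k\bigr).
    \]
\end{theorem}
\begin{proof}
    By Proposition~\ref{prop:incidence}, we have $\int_\X\omega_{c_1}\cdots\omega_{c_n}=I_k(F)$. This is a polynomial of degree $N-k^2+1=\rho$. Forgetting the action of $\GL(V)$ sets $y=0$. By Lemma~\ref{lem:lift}, the class $\pi_*(\gamma_{c_1}\cdots\gamma_{c_n})$ is therefore $I_k(F)|_{y=0}$ evaluated at the Chern roots of the dual tautological bundle. This evaluation sends $s_\lambda$ to $\sigma_\lambda$.

    Fix $x$ with distinct coordinates. Then $\Phi=F/\prod_a(u_a-u_{a+1})$ is holomorphic near $y=0$. For each monomial of its Taylor series,
    \[
        \sum_{\tau\in S_k}\tau^y\bigl(y^\beta/\Delta(y)\bigr)=s_{\beta-\delta}(y).
    \]
    The right side vanishes at $y=0$ unless $\beta$ is a rearrangement of $\delta$, and then it is the sign of the rearrangement. So at $y=0$ the sum over $\tau$ in \eqref{eq:I} replaces $\Phi/\Delta(y)$ by $\langle\Phi\rangle$. This proves that $I_k(F)|_{y=0}=\Gamma_c$.

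    By Theorem~\ref{thm:lian} and the projection formula, it remains to compute $\int_{\Gr(k,H)}\sigma_{1^r}^{\,g}\sigma_\lambda$. This is the coefficient of $s_{(d-r)^k}$ in $s_{1^r}^{\,g}s_\lambda$. By the Pieri rule, multiplication by $s_{1^r}$ in $k$ variables adds a full column and removes one box. So the coefficient counts the ways to go from $\lambda+(g-d+r)^k$ to zero through weakly decreasing integer vectors, lowering one entry by one at each step. Their number is $\dim(\lambda+(g-d+r)^k)$.
\end{proof}

The truncation that appears in the formulas of \cite{Lia24} is built into \eqref{eq:Gamma}.

\begin{corollary}\label{cor:truncation}
    We have $\Gamma_c^\lambda=0$ if $\lambda_1>n-k$.
\end{corollary}
\begin{proof}
    In any one variable $x_a$, the polynomial $F$ has degree at most $n$, and $\Delta(x)$ has degree $r$. Also, $x_a$ occurs in at least one factor $u_b-u_{b+1}$. So each summand of \eqref{eq:Gamma} has degree at most $n-r-1$ in $x_a$.
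\end{proof}

\begin{example}
    Let $r=1$. Then $P_{1,2}=u_1$, and the bracket in \eqref{eq:Gamma} equals
    \[
        \frac{nx_1^{n-1}}{x_1-x_2}-\frac{2x_1^n}{(x_1-x_2)^2}.
    \]
    Hence
    \[
        \Gamma_c=\frac{n(x_1^{n-1}+x_2^{n-1})}{(x_1-x_2)^2}-\frac{2(x_1^n-x_2^n)}{(x_1-x_2)^3}=\sum_{i+j=n-3}h_i(x)h_j(x),
    \]
    in agreement with \cite{FL23}.
\end{example}

\subsection{The main term and the corrections}
For computations, it is useful to interpolate between $u_1^m$ and $P_{m,k}$. For $0\leq\ell\leq r$, let
\[
    Q_{m,\ell}(z)=P_{m,\ell}(x_1,\dots,x_\ell;y_1,\dots,y_\ell)+x_1\cdots x_\ell\,h_{m-\ell}(y_1,\dots,y_\ell,z),
\]
where $P_{m,0}=0$. Then $Q_{m,0}(z)=z^m$, and $Q_{m,r}(z)=P_{m,k}$ for $m\leq r$. Since $u_\ell-y_\ell=x_\ell$, equation \eqref{eq:hdiff} gives
\begin{equation}\label{eq:exchange}
    Q_{m,\ell}(u_\ell)=Q_{m,\ell-1}(u_\ell),\qquad 1\leq\ell\leq r.
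\end{equation}

Expand $F_\ell(z)=\prod_{i=1}^nQ_{c_i,\ell}(z)$ as $\sum_mF_{\ell,m}z^m$. By Lemma~\ref{lem:hyperplane} and Proposition~\ref{prop:incidence} with $\ell$ in place of $k$, each $F_{\ell,m}u_\ell^i$ is admissible in the first $\ell$ pairs of variables. So for $1\leq\ell\leq r-1$ and $q=k-\ell$, we get polynomials
\begin{equation}\label{eq:K}
    K_\ell=\sum_{i,j\geq0}I_\ell\bigl(F_{\ell,\,q^2+i+j}\,u_\ell^{\,i}\bigr)\,h_j(x_a+y_b:a,b>\ell),\qquad
    E_\ell=\bigl(\partial_\ell^x\partial_\ell^yK_\ell\bigr)\big|_{y=0}.
\end{equation}

\begin{proposition}[Decomposition by rank]\label{prop:corrections}
    We have
    \[
        \Gamma_c=\sum_{|\lambda|=\rho}s_\lambda(1^k)\,s_\lambda(x)-E_1-\dots-E_{r-1}.
    \]
    The correction $E_\ell$ vanishes if $\sum_i(c_i-\ell)_+<(k-\ell)^2$, and also if $\rho<2\ell$.
\end{proposition}
\begin{proof}
    By \eqref{eq:exchange}, we have $F_\ell(u_\ell)=F_{\ell-1}(u_\ell)$, and in particular $F=F_{r-1}(u_r)$. Telescoping gives
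    \begin{align*}
        F&=u_1^N-\sum_{\ell=1}^{r-1}\bigl(F_\ell(u_\ell)-F_\ell(u_{\ell+1})\bigr)\\
         &=u_1^N-\sum_{\ell=1}^{r-1}(u_\ell-u_{\ell+1})\sum_{i,e\geq0}F_{\ell,\,i+e+1}\,u_\ell^{\,i}\,u_{\ell+1}^{\,e}.
    \end{align*}
    Apply $I_k$ and set $y=0$. By Lemma~\ref{lem:hyperplane} and the Cauchy identity, $u_1^N$ gives the main term.

    In the $\ell$-th summand, the factor $u_\ell-u_{\ell+1}$ cancels against the denominator of \eqref{eq:I}. The sum over $\sigma,\tau\in S_\ell\times S_q$ then factors into $I_\ell$ in the first $\ell$ pairs of variables and $I_q$ in the last $q$ pairs. The remaining sum over cosets is $\partial_\ell^x\partial_\ell^y$. By Lemma~\ref{lem:hyperplane}, the operator $I_q$ sends $u_{\ell+1}^e$ to $h_{e-q^2+1}(x_a+y_b:a,b>\ell)$. Putting $j=e-q^2+1$, we obtain $E_\ell$.

    Only the coefficients $F_{\ell,m}$ with $m\geq q^2$ enter \eqref{eq:K}. The degree of $Q_{c_i,\ell}$ in $z$ is $(c_i-\ell)_+$, which proves the first vanishing statement. This degree is at most $q-1$, and $(q+1)(q-1)<q^2$. So every term of such an $F_{\ell,m}$ takes a positive power of $z$ from at least $q+2$ factors. Each of these factors contributes $x_1\cdots x_\ell$. Thus $(x_1\cdots x_\ell)^{q+2}$ divides $K_\ell$, and every monomial of $E_\ell$ has degree at least $\ell(q+2)-\ell q=2\ell$. Since $E_\ell$ is homogeneous of degree $\rho$, the second statement follows.
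\end{proof}

The first correction involves a specialization of a supersymmetric Schur function. For a partition $\kappa$ with at most $r$ parts, let
\[
    S_\kappa(t)=\sum_{j=0}^{r}\frac{(-1)^j}{(1-t)^j}\,s_{\kappa/1^j}(1^k).
\]

\begin{theorem}[The first correction]\label{thm:first}
    Let $r\geq2$. Then $E_1=\sum\varepsilon_{m,\kappa}\,s_{(m-r,\,\kappa)}(x)$, summed over $m\geq0$ and partitions $\kappa$ with at most $r$ parts such that $m+|\kappa|=\rho+r$, where
    \[
        \varepsilon_{m,\kappa}=[w^mt^r]\ \frac{(1-t)^rS_\kappa(t)}{1-w-t}\prod_{i=1}^{n}\bigl(t^{c_i}+w(1+t+\dots+t^{c_i-1})\bigr).
    \]
    All other corrections vanish if $c_1\leq2$, if $\rho\leq3$, or if $r=3$ and at most three of the $X_i$ are points.
\end{theorem}
\begin{proof}
    The last sentence follows from Proposition~\ref{prop:corrections}. The polynomial $F_{1,m}$ is homogeneous of degree $N-m$. So by \eqref{eq:K}, $K_1$ is the component of degree $N-r^2=\rho+2r$ of the power series
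    \[
        \frac{F_1(1)}{1-x_1-y_1}\prod_{a,b\geq2}\frac{1}{1-x_a-y_b}.
    \]
    Here $F_1(1)$ is the product over $i$ in the statement, with $w=x_1$ and $t=y_1$. By the Cauchy identity, the product over $a,b$ equals
    \[
        \prod_{b\geq2}(1-y_b)^{-r}\sum_\kappa s_\kappa(x_2,\dots,x_k)\,s_\kappa\Bigl(\frac{1}{1-y_2},\dots,\frac{1}{1-y_k}\Bigr).
    \]

    We apply $\partial_1^y$ and then set $y=0$. So we may replace any factor symmetric in all of $y_1,\dots,y_k$ by its constant term. This turns $\prod_{b\geq2}(1-y_b)^{-r}$ into $(1-y_1)^r$. In view of the identity
    \[
        s_\kappa(z_2,\dots,z_k)=\sum_j(-z_1)^js_{\kappa/1^j}(z_1,\dots,z_k),
    \]
    it turns the last Schur polynomial into $S_\kappa(y_1)$. The resulting series involves no $y_b$ with $b\geq 2$, and by \eqref{eq:laplace} our operation extracts its coefficient of $y_1^r$. Finally, $\partial_1^x$ sends $x_1^ms_\kappa(x_2,\dots,x_k)$ to $s_{(m-r,\kappa)}(x)$.
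\end{proof}

In the proof, $y_2+\dots+y_k$ is replaced by $-y_1$. Comparing the terms of degree at most one gives
\begin{equation}\label{eq:Sexp}
    S_\kappa(t)=s_\kappa(1^r)\Bigl(1-\frac{|\kappa|}{r}\,t\Bigr)+O(t^2).
\end{equation}

\subsection{Examples}

\begin{example}[The plane]
    Let $r=2$, with $n_1$ lines and $n_2$ points. Then $\varepsilon_{m,\kappa}=0$ for $m<n-2$, and $\varepsilon_{n-2,\kappa}=\binom{n_1}{2}s_\kappa(1,1)$. For $m\geq n-2$ we have $|\kappa|\leq n_2-4$, so $(m-2,\kappa)$ is a partition. Thus $\Gamma_c^\lambda=s_\lambda(1^3)$ for $\lambda_1\leq n-5$, and
    \[
        \Gamma_c^{(n-4,\kappa)}=s_{(n-4,\kappa)}(1^3)-\binom{n_1}{2}s_\kappa(1,1).
    \]
    By \cite[Theorem 1.2]{Lia24}, this coefficient counts the tableaux with at most $n_2-3$ entries equal to $2$. The two answers agree. Indeed, the excluded tableaux are as many as those with $j\geq n_2-2$ entries equal to $1$, and for each $j\leq n-4$ there are $(n-3-j)s_\kappa(1,1)$ of these.
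\end{example}

\begin{example}[Lines in $\PP^3$]\label{ex:lines}
    Let $r=3$, and let every $X_i$ be a line, so that $\rho=2n-15$. Modulo $t^4$, the product in Theorem~\ref{thm:first} is $nw^{n-1}t^2(1+t)^{n-1}+w^n(1+t)^n$. Only $m\geq n-1$ contribute, and then $(m-3,\kappa)$ is a partition. For $m=n-1$ we have $|\kappa|=n-11$, and \eqref{eq:Sexp} gives
    \[
        \varepsilon_{n-1,\kappa}=n\Bigl(n-3-\frac{n-11}{3}\Bigr)s_\kappa(1^3).
    \]
    Together with Corollary~\ref{cor:truncation}, this determines the count in every genus and degree:
    \[
        \Gamma_c^\lambda=\begin{cases}
            s_\lambda(1^4),&\text{if }\lambda_1\leq n-5,\\
            s_\lambda(1^4)-\frac23n(n+1)\,s_{(\lambda_2,\lambda_3,\lambda_4)}(1^3),&\text{if }\lambda_1=n-4,\\
            0,&\text{if }\lambda_1\geq n-3.
        \end{cases}
    \]
    For eleven lines, $\T_{7,10}(c)=4^7-88=16296$.
\end{example}

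\begin{example}[Five points and a line in $\PP^3$]
    Here $\rho=2$, so $E_2=0$, and only $m\leq5$ occurs in $E_1$. Modulo $t^4$ and $w^6$, the product in Theorem~\ref{thm:first} is $w^5(t^2+10t^3)$. Hence $\varepsilon_{5,\emptyset}=[t^3](1-t)^2(t^2+10t^3)=8$, and
    \[
        \Gamma_c=10s_{(2)}+6s_{(1,1)}-8s_{(2)}=2s_{(2)}+6s_{(1,1)}.
    \]
    We get $\T_{2,5}(c)=8$ and $\T_{6,8}(c)=2\dim(3,1,1,1)+6\dim(2,2,1,1)=74$.
\end{example}

\begin{example}[Four points and seven planes in $\PP^3$]\label{ex:pencils}
    Here $\rho=4$, and $E_1=0$ because $\sum_i(c_i-1)=8<9$. The leading coefficient of $F_2(z)$ is $F_{2,4}=(x_1x_2)^4u_1^7$, so
    \[
        K_2=(x_1x_2)^4\,h_4(x_a+y_b:a,b\leq2).
    \]
    Only the part of degree $4$ in $y$ contributes to $E_2$. It is $(x_1x_2)^4(5s_{(4)}+3s_{(3,1)}+s_{(2,2)})(y_1,y_2)$, and \eqref{eq:laplace} gives $E_2=s_{(2,2)}$. Therefore $\T_{4,7}(c)=4^4-2=254$.
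\end{example}

\section{Comparison with the virtual count}
In this section, we decide when $\T_{g,d}(c)=(r+1)^g$. We work on a projective bundle over the Jacobian, as in the large-degree computations of \cite{BDW96,FL23}. Bounds by the virtual count already appear in \cite{Lia24}. Our contribution is the exact condition for equality with arbitrary $c$.

Let $\rho(s,e)=g-(s+1)(g-e+s)$. We need two classical facts about a general curve $C$; see \cite[Chapter V]{ACGH85}. First, the variety $G^s_e(C)$ of linear series is non-empty exactly when $\rho(s,e)\geq0$, and then it has dimension $\rho(s,e)$. Second, the Petri map of every linear series is injective \cite{Gie82}. By the Euler sequence, this gives $H^1(C,f^*T_{\PP^r})=0$ for non-degenerate $f$. So the scheme of non-degenerate maps $C\to\PP^r$ of degree $d$ is smooth of dimension $N$.

\begin{theorem}[Enumerativity criterion]\label{thm:criterion}
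    Assume \eqref{eq:numerology} and $\rho\geq0$. Put $e_\ell=d-g+1-\ell$, and put $c_i=0$ for $i>n$. Then $\T_{g,d}(c)\leq(r+1)^g$, with equality if and only if
    \begin{equation}\label{eq:criterion}
        \sum_{i=1}^{e_\ell+\lfloor g/\ell\rfloor}(c_i-\ell)_+<(r+1-\ell)\,e_\ell\qquad\text{for all }\ell=1,\dots,r.
    \end{equation}
\end{theorem}
\begin{proof}
    Fix a reduced divisor $R$ on $C$ of degree $m\geq2g$ that avoids the marked points. Let $\mathcal{L}$ be a Poincar\'e bundle on $C\times\Pic^d(C)$, normalized to be trivial over one point of $C$. The direct image $\mathcal{E}$ of $\mathcal{L}(R)$ on $\Pic^d(C)$ is a vector bundle of rank $d+m-g+1$. Its dual is ample, and its total Chern class is $e^{-\theta}$, where $\int\theta^g=g!$; see \cite[Chapter VII]{ACGH85}. Hence $\mathcal{P}=\PP(V^*\otimes\mathcal{E})$ has dimension $N+km$. The line bundle $\cO_{\mathcal{P}}(1)$ is ample, with top self-intersection $\int e^{k\theta}=k^g$.

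    A point of $\mathcal{P}$ is a line bundle $L$ with a non-zero map $\phi\colon V\to H^0(L(R))$ up to scaling. For $v\in V$ and $p\in C$, the value of $\phi(v)$ at $p$ is a section of a line bundle numerically equivalent to $\cO_{\mathcal{P}}(1)$. Let $V_i\subset V$ be the space of equations of $X_i$. Let $\Sigma\subset\mathcal{P}$ be cut out by the $km$ sections saying that $\phi(V)\subset H^0(L)$ and the $N$ sections saying that $\phi(V_i)$ vanishes at $p_i$ for all $i$.

    \emph{Step 1: a dimension count.} Consider the pairs $(L,\phi)$ such that $\phi(V)\subset H^0(L)$ has dimension $\ell$, and $p_i$ is a base point of $\phi(V)$ exactly when $i$ lies in a given set $B$ of size $b$. Removing these base points gives a point of $G^{\ell-1}_{d-b}(C)$. Since $\rho(\ell-1,d-b)=g+\ell(e_\ell-b)$, such pairs exist only if
    \begin{equation}\label{eq:BN}
        b\leq e_\ell+\lfloor g/\ell\rfloor.
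    \end{equation}
    They form a family of dimension at most
    \[
        \rho(\ell-1,d-b)+\ell k-1=N-(k-\ell)e_\ell-\ell b.
    \]
    Evaluation at the points $p_i$ with $i\notin B$ maps this family to $(\PP^r)^{n-b}$. By Kleiman's transversality theorem \cite{Kle74}, the family can meet $\Sigma$ only if its dimension is at least $\sum_{i\notin B}c_i$. This forces
    \begin{equation}\label{eq:excess}
        \sum_{i\in B}(c_i-\ell)\geq(k-\ell)e_\ell.
    \end{equation}

    \emph{Step 2: injective solutions.} For $\ell=k$, inequality \eqref{eq:excess} gives $B=\emptyset$. Injective maps $\phi$ with a base point elsewhere form a family of dimension at most $\rho(r,d-1)+k^2=N-r$, so these miss $\Sigma$ as well. On the open set of $\Sigma$ where $\phi$ is injective, $\Sigma$ is therefore the preimage of $X_1\times\dots\times X_n$ in the smooth scheme of non-degenerate maps. By Kleiman's theorem again, it consists of $\T_{g,d}(c)$ reduced points.

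    If $\Sigma$ has no other points, then $\T_{g,d}(c)=k^g$. Otherwise $\Sigma$ has more than $\T_{g,d}(c)$ irreducible components, and Lemma~\ref{lem:bezout} gives $\T_{g,d}(c)<k^g$.

    \emph{Step 3: non-injective solutions.} By Step 1, a non-injective solution gives some $\ell\leq r$ and $B$ satisfying \eqref{eq:BN} and \eqref{eq:excess}. Conversely, take such $\ell$ and $B$. The pairs with $\operatorname{rank}\phi\leq\ell$ and $\phi(V)\subset H^0(L(-\sum_{i\in B}p_i))$ form a closed subset of $\mathcal{P}$. By \eqref{eq:BN}, it is non-empty of dimension at least $\rho(\ell-1,d-b)+\ell k-1$. By \eqref{eq:excess}, this number is at least $\sum_{i\notin B}c_i$. Inside this subset, $\Sigma$ is cut out by $\sum_{i\notin B}c_i$ sections of ample line bundles. So they have a common zero, which is a non-injective solution.

    Finally, $\rho=g+ke_k\geq0$ implies $e_\ell+\lfloor g/\ell\rfloor\geq0$ for all $\ell\leq r$. The maximum of the left side of \eqref{eq:excess} over the sets $B$ satisfying \eqref{eq:BN} is the left side of \eqref{eq:criterion}. So \eqref{eq:criterion} holds exactly when there are no non-injective solutions.
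\end{proof}

For point conditions, $r$ divides $d$, and the next bound is the bound $d\geq rg+r$ of \cite{FL23}.

\begin{corollary}
    If $d>rg$, then $\T_{g,d}(c)=(r+1)^g$ for every $c$ satisfying \eqref{eq:numerology}.
\end{corollary}
\begin{proof}
    Since also $d\geq r$, we have $d\geq g+r$, so $\rho\geq0$. As $c_i\leq r$, inequality \eqref{eq:criterion} follows from $e_\ell>(r-\ell)g$. For $g=0$ this holds because $d\geq r$. For $g\geq1$ we have $e_\ell\geq(r-1)g+2-\ell>(r-\ell)g$.
\end{proof}

\begin{example}
    For lines in $\PP^3$, the criterion reads $d\geq g+3$ and $2d>3g$. With $d\geq g+3$, it first fails at $(g,d)=(7,10)$, as Example~\ref{ex:lines} shows. In Example~\ref{ex:pencils}, with $(g,d)=(4,7)$, inequality \eqref{eq:criterion} holds for $\ell=1$ and $\ell=3$ and fails for $\ell=2$. The two missing maps correspond to the two pencils of degree $3$ on a general curve of genus $4$.
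\end{example}

\appendix

\section{A B\'ezout bound}
The following form of the refined B\'ezout theorem is well known; compare \cite[Chapter 12]{Ful98}. We include the short argument because our line bundles need not be globally generated.

\begin{lemma}\label{lem:bezout}
    Let $A$ be an ample line bundle on an irreducible projective variety $Y$. Let $\Sigma$ be the common zero set of finitely many sections of line bundles numerically equivalent to $A$. Then $\Sigma$ has at most $\int_Yc_1(A)^{\dim Y}$ irreducible components.
\end{lemma}
\begin{proof}
    The $A$-degree of an irreducible subvariety is a positive integer. Start with the list consisting of $Y$ alone, and impose the sections one at a time. Keep each member of the list on which the new section vanishes identically. Replace each other member by the irreducible components of the zero set of the section on it. By numerical equivalence, the total degree of the list never increases. At the end, the union of the list is $\Sigma$, so the list contains every irreducible component of $\Sigma$.
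\end{proof}

\end{document}
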